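\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\sL{\mathcal L}
\newcommand\eps{\epsilon}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\BAP{\mathrm{BAP}}

\title{Box-crossings on isoradial graphs:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grimmett and Manolescu that canonical
bond percolation on an isoradial graph has the box-crossing property. We assume
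only that the angles are bounded; their square-grid hypothesis is not needed.
The proof rests on one estimate: when rows of rhombi are swept across a rhombic
tiling by star--triangle transformations, open clusters spread at bounded speed.
This follows from a three-term linear inequality. Criticality and the
universality of arm exponents are deduced in the same generality.
\end{abstract}

\section{Introduction}

Much of the theory of critical planar percolation begins with the estimate of
Russo \cite{Russo} and Seymour and Welsh \cite{SW}: a rectangle of given shape is
crossed with a probability that stays away from $0$ as the rectangle grows. Their
argument uses the symmetries of the lattice. An isoradial graph, which is
obtained by drawing one diagonal in each tile of a rhombic tiling of the plane,
need have no symmetry at all. Nevertheless, Grimmett and Manolescu
\cite[Thm 3.1]{GM3} proved this box-crossing property for its canonical
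percolation measure, and went on to deduce criticality and universality. They
made two assumptions: that the angles of the rhombi are bounded away from $0$, and
that the train tracks of the tiling contain a square grid. The purpose of this
paper is to give a simpler proof of their theorem. It uses only the first
assumption.

The proof in \cite{GM3}, which develops that of \cite{GM1}, carries crossings
from one graph to another by star--triangle transformations. It has three main
parts. The images of a horizontal crossing are classified case by case, and their
height is dominated by a growth process. A different argument, with a leftmost
path and a Markov chain, treats vertical crossings. Finally, a combinatorial
argument rearranges the square grid of a general graph into a square lattice.
Duminil-Copin, Li and Manolescu \cite{DLM} follow the same plan for the
random-cluster model. Much finer comparisons of periodic graphs have since been
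made in \cite{DKKMO,HM}, and these take the crossing estimates as an input.

Here the three parts are replaced by one proposition. Cut a tiling along a
path, insert $N$ rows of rhombi into the cut, and push the rows away through the
tiling, one at a time. Each transformation creates at most one new vertex of the
graph, and this vertex can join a cluster only through its three neighbours. The
resulting linear inequality, \eqref{eq:linear} below, has an exponential
supersolution, so that a cluster starting in the inserted rows ends within
distance $O(N)$ of where it began. The estimate holds for every tiling with
bounded angles, and it applies to horizontal and vertical crossings alike.

We owe to \cite{GM1,GM3} the idea of transporting connections between points of a
fixed line, the coupling used in a single transformation, and the passage through
an intermediate lattice with one family of equal angles. The star--triangle
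relation for percolation is due to Sykes and Essam \cite{SE}. Moving a line across
a graph by such relations is Baxter's $Z$-invariance \cite{Bax}, whose
isoradial form is described by Kenyon \cite{Ken}. The order in which we visit the
rhombi comes from Guibas and Yao \cite{GY}. What is new, as far as we know, is the
speed estimate for an arbitrary tiling, its proof, and the removal of the
square-grid hypothesis.

Definitions are given in Section \ref{sec:def} and results in Section
\ref{sec:main}. Section \ref{sec:tilings} contains two elementary lemmas on
tilings, and Section \ref{sec:stt} the speed estimate. The box-crossing property
is proved for the intermediate lattices in Section \ref{sec:layered}, and in
general in Section \ref{sec:general}. The only results of percolation theory
used in this proof are the Harris--FKG inequality and the Russo--Seymour--Welsh
theorem for $\ZZ^2$. Arm exponents are treated in Section \ref{sec:arms}.

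\section{Isoradial percolation and box-crossings}\label{sec:def}

\subsection{The model}

Let $T$ be a side-to-side tiling of $\RR^2$ by rhombi of side-length $1$. As a
graph, $T$ is bipartite; call its two colour classes \emph{primal} and
\emph{dual}. The diagonals that join primal vertices form a plane graph $G$, and
the other diagonals form its dual $G^*$. The graphs arising in this way are the
\emph{isoradial} graphs of circumradius $1$ (see \cite{Duf,Ken}). We speak of the
\emph{sides} of $T$ and the \emph{edges} of $G$.

For an edge $e$, let $\theta_e$ be the angle of its rhombus at a dual vertex.
Under the canonical measure $\PP_G$, edges are open independently, with
probabilities given by
\begin{equation}\label{eq:pe}
\frac{p_e}{1-p_e}=\frac{\sin(\frac13[\pi-\theta_e])}{\sin(\frac13\theta_e)}.
\end{equation}
An edge of $G^*$ is \emph{dual-open} if it crosses a closed edge. The dual-open
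edges have law $\PP_{G^*}$. By \emph{percolation on} a set of rhombi we mean
percolation on their primal diagonals with the probabilities \eqref{eq:pe}.
Clusters are regarded as sets of vertices.

We say that $T$, or $G$, has the \emph{bounded-angles property} $\BAP(\eps)$ if
all angles of the rhombi lie in $[\eps,\pi-\eps]$. In that case there exists
$p=p(\eps)<1$ such that $1-p\le p_e\le p$ for every edge of $G$ and of $G^*$.
Moreover each rhombus has area at least $\sin\eps$, so that a disc of radius
$s\ge1$ contains at most $C(\eps)s^2$ vertices.

\subsection{Crossings and circuits}

The rectangle $[0,\rho l]\times[0,l]$, or an isometric image of it, is
\emph{crossed} if the union of the open edges contains a curve within the
rectangle that joins the two sides of length $l$.

\begin{definition}\label{def:bxp}
The graph $G$ has the \emph{box-crossing property} if, for every $\rho>0$, there
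exist $c,l_0>0$ such that, for $l>l_0$, every isometric image of
$[0,\rho l]\times[0,l]$ is crossed with probability at least $c$.
\end{definition}

By the Harris--FKG inequality, it is equivalent to ask for crossings in both
directions at once, as in \cite{GM3}. Under $\BAP(\eps)$ one may take $l_0=3$ after
decreasing $c$. Indeed, a rectangle of bounded size meets boundedly many edges, and
it is crossed when they are all open, since the faces of $G$ have diameter at most
$2$.

For the tiling by unit squares, $G$ and $G^*$ are square lattices with
$p_e=\frac12$. The Russo--Seymour--Welsh (RSW) theorem says that they have the
box-crossing property; see \cite{Russo,SW} or \cite[Sect.\ 11.7]{Grim}.

A \emph{circuit} is a simple closed path. It \emph{surrounds} a set if that set
lies in its interior. We shall obtain crossings from the following remark.
\begin{equation}\label{eq:cross}
\parbox{0.83\textwidth}{If an open circuit lies in $\RR\times[0,l]$ and surrounds
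two points with abscissae at most $0$ and at least $\rho l$, then
$[0,\rho l]\times[0,l]$ is crossed.}
\end{equation}
The next two lemmas are standard. Write $B(X,s)$ for the closed
$s$-neighbourhood of $X\subseteq\RR^2$.

\begin{lemma}\label{lem:merge}
If the interiors of finitely many circuits of $G$ cover a connected set $X$, then
the union of these circuits contains a circuit that surrounds $X$.
\end{lemma}

\begin{proof}
Take two of the circuits whose interiors meet. If they share at most one vertex,
their interiors are nested. Otherwise their union is $2$-connected, and its
unbounded face is bounded by a circuit. In both cases we may replace them by one
circuit whose interior contains both interiors. Repeat until the interiors are
disjoint. One of them then contains $X$.
\end{proof}

\begin{lemma}\label{lem:equiv}
The following are equivalent, with constants that depend only on one another.
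\begin{enumerate}
\item[\rm(a)] $G$ has the box-crossing property.
\item[\rm(b)] For large $s$, all $3s\times s$ and $s\times3s$ rectangles parallel to
the axes are crossed lengthwise with probability bounded away from $0$.
\item[\rm(c)] For every $\rho>0$ there exists $c>0$ such that, for large $s$ and
every curve $\ga$ of length at most $\rho s$, with probability at least $c$ some
open circuit in $B(\ga,2s)$ surrounds $B(\ga,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by \eqref{eq:cross}. Assume (b).
Cover $B(\ga,s)$ by at most $C(\rho)$ open squares of side $s/3$, centred in
$B(\ga,s)$ and parallel to the axes. Four crossings surround any one of these by
an open circuit within the concentric square of side $s$. Now (c) follows by the
Harris--FKG inequality and Lemma \ref{lem:merge}.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
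Every isoradial graph satisfying $\BAP(\eps)$ has the box-crossing property, with
constants that depend only on $\eps$ and the aspect-ratio $\rho$.
\end{thm}

This contains \cite[Thm 3.1]{GM3} and its uniform version \cite[eqn (3.1)]{GM3}.
We record two consequences. Their derivations use further results from the general
theory, the same as those used in \cite{GM3}. For $\nu\in\RR$, let $\PP_G^\nu$ be
the product measure with parameters $p_e+\nu$, truncated to $[0,1]$.

\begin{thm}[Criticality]\label{thm:crit}
Let $G$ satisfy $\BAP(\eps)$, and let $\nu>0$. The following hold uniformly in the
vertex $v$.
\begin{enumerate}
\item[\rm(a)] The $\PP_G$-probability that the cluster of $v$ reaches distance
$n\ge1$ lies between $c_1n^{-c_2}$ and $c_3n^{-c_4}$, for some $c_i>0$. In
particular, there is a.s.\ no infinite cluster.
\item[\rm(b)] Under $\PP_G^{-\nu}$, the size of the cluster of $v$ has an
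exponential tail.
\item[\rm(c)] Under $\PP_G^{\nu}$, there is a.s.\ a unique infinite cluster, and it
contains $v$ with probability bounded away from $0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Props 4.1, 4.2, Remark 4.3]{GM1}, whose geometrical conditions hold under
$\BAP(\eps)$, these statements follow from the box-crossing property for $G$ and
$G^*$. Theorem \ref{thm:main} applies to both graphs.
\end{proof}

Let $A_1^v(m,n)$ be the event that an open path crosses the annulus
$\{z:m\le|z-v|\le n\}$. For even $k$, let $A_k^v(m,n)$ be the event that this
annulus has $k$ disjoint crossings, alternately open and dual-open.

\begin{thm}[Universality]\label{thm:arms}
For $\eps>0$ and $k\in\{1,2,4,6,\dots\}$ there exist $C$ and $m_0$ as follows. If
$G$ and $G'$ satisfy $\BAP(\eps)$, and $v$ and $v'$ are vertices of these graphs,
then
\[
\PP_G[A_k^v(m,n)]\le C\,\PP_{G'}[A_k^{v'}(m,n)],\qquad m\ge m_0,\ n\ge8m.
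\]
\end{thm}

Thus a one-arm or alternating-arm exponent that exists for one such graph exists
for all, and has the same value. In \cite[Sect.\ 8.6]{GM3}, the connectivity and
volume exponents are obtained from the box-crossing property and the case $k=1$ by
an argument of Kesten \cite{Kes87a}; we do not revisit that step.

\section{Rhombic tilings}\label{sec:tilings}

\subsection{Transverse vectors and layered tilings}

Let $\Ga$ be a doubly infinite path along sides of $T$, and view its steps as unit
vectors. A unit vector $\xi$ is \emph{$\de$-transverse} to $\Ga$ if either
$\det(a,\xi)\ge\de$ for all steps $a$, or $\det(a,\xi)\le-\de$ for all steps $a$.
It is \emph{transverse} if this holds for some $\de>0$. With $\xi$ drawn
vertically, $\Ga$ is then the graph of a Lipschitz function on $\RR$. It divides
the plane into two closed regions, which we call \emph{half-planes}.

The \emph{layered tiling} $\sL(\Ga,\xi)$ consists of the rhombi
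$e+[k-1,k]\xi$, where $e$ is a side in $\Ga$ and $k\in\ZZ$. It contains $\Ga$, and
we colour it so as to agree there with $T$. It satisfies $\BAP(\de)$.

\begin{lemma}\label{lem:path}
Let $T$ satisfy $\BAP(\eps)$, and put $\de=\frac12\sin(\eps/2)$. For every vertex
$x$ of $T$ and unit vector $u$, there is a doubly infinite path $\Ga$ through $x$
whose steps $a$ satisfy $a\cdot u\ge\de$. It has a $\de$-transverse vector $\xi$
that is neither parallel nor perpendicular to any side of $T$.
\end{lemma}

\begin{proof}
Consecutive sides at a vertex make an angle of at most $\pi-\eps$. Hence every
vertex has an outgoing step $a$ with $a\cdot u\ge\cos(\frac12[\pi-\eps])=2\de$, and
likewise an incoming one. Follow such steps from $x$ in both directions. Any unit
vector within distance $\de$ of a unit normal to $u$ is $\de$-transverse to this
path, and only countably many such vectors are excluded.
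\end{proof}

\subsection{Ordering the rhombi}\label{sec:order}

Let $\xi$ be parallel to no side of $T$, and draw it vertically upwards. Each
rhombus has a leftmost corner $L$ and, opposite to it, a rightmost corner $R$. Its
boundary consists of two \emph{lower} sides $LD$, $DR$ and two \emph{upper} sides
$LU$, $UR$. We call $D$ its \emph{bottom} and $U$ its \emph{top}. The vector $\xi$
points into the rhombus at $D$, and $-\xi$ points into it at $U$.

\begin{lemma}[Guibas and Yao \cite{GY}]\label{lem:order}
Any finite set $F$ of rhombi of $T$ can be ordered so that $r$ precedes $r'$
whenever an upper side of $r$ is a lower side of $r'$.
\end{lemma}

\begin{proof}
Consider only vertical lines that contain no corner of $F$. By induction, it is
enough to find $r\in F$ that is the lowest member of $F$ on every vertical line
meeting $r$. Call a rhombus \emph{exposed} if it is lowest just to the right of
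its leftmost corner. Exposed rhombi exist; let $r$ be one whose leftmost corner is
furthest to the right. Suppose that, as the line moves rightwards across $r$, the
lowest rhombus changes from $r$ to $r'$. Two convex sets with disjoint interiors
occur in the same order on all vertical lines that meet both interiors. Hence $r'$
begins where the change occurs. It is therefore exposed, contrary to the choice of
$r$.
\end{proof}

Go around a vertex $v$ from the direction $-\xi$ to the direction $\xi$, either to
the left or to the right of $v$. Each side crossed is an upper side of the rhombus
we leave and a lower side of the one we enter. This gives the following property of
the order, which will be used in Section \ref{sec:sweep}.
\begin{equation}\label{eq:firstlast}
\parbox{0.83\textwidth}{Let $\xi$ be transverse to $\Ga$ and point into the
half-plane $H$. Suppose that $v\in H$, and that $F$ contains all rhombi of $H$ at
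$v$. Then the one with bottom $v$ is the last of these and, if $v\notin\Ga$, the
one with top $v$ is the first.}
\end{equation}

\section{The star--triangle transformation}\label{sec:stt}

\subsection{A single transformation}

Let $a_1,a_2,a_3$ be unit vectors that positively span $\RR^2$, drawn from a point
$O'$. The three rhombi spanned by pairs of them tile a hexagon. On translating
each rhombus by the remaining vector, we obtain a second tiling of the hexagon,
with centre $O=O'+a_1+a_2+a_3$. The two centres have opposite colours, and by
symmetry we may suppose $O$ primal. The primal diagonals of the first tiling form a
triangle with vertices $X_i=O'+a_i$. Those of the second form a star with edges
$OX_i$. We include a proof of the following classical fact \cite{Ken,SE}.

\begin{lemma}\label{lem:stt}
The partition of $\{X_1,X_2,X_3\}$ by open connections has the same law in the
triangle as in the star.
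\end{lemma}

\begin{proof}
Let $p_i$ and $\theta_i$ be the probability and the angle of the edge of the
triangle opposite $X_i$. Then $\theta_1+\theta_2+\theta_3=2\pi$, and $OX_i$ has
probability $1-p_i$. Put $\phi_i=\frac13(\pi-\theta_i)$ and
$\zeta=e^{\mathrm i\pi/3}$. By \eqref{eq:pe},
$p_i=\sin\phi_i/\sin(\frac\pi3+\phi_i)$, so that $1-p_i\zeta$ has argument
$-\phi_i$. Therefore $\zeta\prod_i(1-p_i\zeta)$ is real, which is to say that
\[
p_1+p_2+p_3-p_1p_2p_3=1.
\]
It follows that $\prod_i(1-p_i)=p_1p_2+p_2p_3+p_3p_1-2p_1p_2p_3$. These are the
probabilities, in the star and in the triangle, that all three vertices are joined.
The probability that only $X_2$ and $X_3$ are joined is $p_1(1-p_2)(1-p_3)$ in both
graphs, and similarly for the other pairs. Only one partition remains.
\end{proof}

Given a configuration on one tiling of the hexagon, to \emph{flip} it is to sample
percolation on the other tiling, conditioned to induce the same partition, using
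fresh randomness. This is the coupling of \cite{GM1}. By Lemma \ref{lem:stt}, it
maps one product measure to the other. In a flip from triangle to star, whatever
the configuration on the triangle,
\begin{equation}\label{eq:single}
\PP(OX_1\text{ is the only open edge of the star})\le p_{OX_1}.
\end{equation}
Indeed, the left side is $0$ unless the partition consists of singletons. In that
case, we are conditioning on an event that contains
$\{OX_2\text{ and }OX_3\text{ are closed}\}$.

\subsection{Sweeping a wall across a half-plane}\label{sec:sweep}

Let $T$ satisfy $\BAP(\eps)$, and let $\Ga$ be a doubly infinite path of $T$. Let
$\xi_1,\dots,\xi_N$ be transverse to $\Ga$, all pointing into the same half-plane
$H$, and none parallel to a side of $T$. We write $H$ also for the part of $T$ in
this half-plane.

For a vertex $v$ of $H$ and $0\le k\le N$, place a copy $v_k$ at
$v+\xi_1+\dots+\xi_k$. It has the colour of $v$ if $k$ is even, and the opposite
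colour if $k$ is odd. We identify $v_0$ with $v$. Different copies count as
different vertices even if they occupy the same point. Each rhombus $r$ of $H$ has
copies $r_0,\dots,r_N$. Each side $e=uv$ of $H$ gives, for $1\le k\le N$, a rhombus
$e_k$ with corners $u_{k-1},v_{k-1},v_k,u_k$. We call the $r_k$ and $e_k$
\emph{faces}. The \emph{wall} is the set of faces
\[
W=\{e_k: e\text{ a side in }\Ga,\ 1\le k\le N\}.
\]
Fix a finite subpath $\ga$ of $\Ga$, with $|\ga|$ vertices. A cluster of
percolation on $W$ is \emph{confined} if it is contained in
$\{v_k:v\in\ga,\ k<N\}$.

\begin{prop}\label{prop:sweep}
There is an integer $\la=\la(\eps)$ such that percolation on $W$ and percolation on
$H$ can be coupled so that the following holds with probability at least
$1-|\ga|e^{-N}$. For every primal $x\in\ga$ whose cluster $C_x$ in $W$ is confined,
the cluster $C'_x$ of $x$ in $H$ satisfies
\[
C'_x\cap\Ga=C_x\cap\Ga,\qquad C'_x\subseteq B(\ga,\la N).
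\]
\end{prop}

\begin{proof}
Let $d(v)$ be the Euclidean distance from $v$ to $\ga$. Call a vertex $v$ of $H$
\emph{inner} if $d(v)\le\la N+2$, with $\la$ to be chosen. Let $F$ be the finite set
of rhombi of $H$ having an inner corner.

\medskip\noindent\emph{Step 1: the coupling.}
A \emph{cube} is a pair $(r,k)$ with $r\in F$ and $1\le k\le N$. Name the corners of
$r$ as in Section \ref{sec:order}, with $\xi=\xi_k$. The cube has
\[
\text{\emph{inputs} }\ r_k,\ (LD)_k,\ (DR)_k,\qquad
\text{\emph{outputs} }\ r_{k-1},\ (LU)_k,\ (UR)_k.
\]
The vectors $L-D$, $R-D$, $-\xi_k$ positively span $\RR^2$. Thus the inputs and the
outputs are the two tilings of a hexagon, with centres $D_k$ and $U_{k-1}$; see
Figure \ref{fig:cube}. Note that $U\notin\Ga$, and that no face of $W$ is an output.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.35,font=\small]
\foreach \s in {0,4.2}{
\begin{scope}[xshift=\s cm]
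\draw (0,0) node[below]{$D_{k-1}$} -- (.866,.5) node[right]{$R_{k-1}$}
 -- (.866,1.5) node[right]{$R_k$} -- (0,2) node[above]{$U_k$}
 -- (-.866,1.5) node[left]{$L_k$} -- (-.866,.5) node[left]{$L_{k-1}$} -- cycle;
\end{scope}}
\draw (0,1)--(0,0) (0,1)--(.866,1.5) (0,1)--(-.866,1.5);
\draw[red,very thick] (0,0)--(.866,1.5)--(-.866,1.5)--cycle;
\node at (0,1.27){$D_k$};
\draw[->] (1.8,1)--(2.4,1);
\begin{scope}[xshift=4.2cm]
\draw (0,1)--(0,2) (0,1)--(.866,.5) (0,1)--(-.866,.5);
\draw[red,very thick] (0,1)--(0,0) (0,1)--(.866,1.5) (0,1)--(-.866,1.5);
\node at (.55,.99){$U_{k-1}$};
\end{scope}
\end{tikzpicture}
\caption{The inputs and outputs of a cube. The primal diagonals are drawn in red,
in the case when $U_{k-1}$ is primal.}
\label{fig:cube}
\end{figure}

List the cubes by decreasing $k$ and, for each $k$, in the order given by Lemma
\ref{lem:order} for $\xi_k$. A face is an input of at most one cube and an output of
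at most one. If it is both, it is an output first.

We maintain a set of faces, the \emph{front}, with a configuration on their primal
diagonals. At the start, the front consists of $W$ and of all inputs that are not
outputs, and it carries percolation. For each cube in turn, replace its inputs by
its outputs, and flip the configuration. By Lemma \ref{lem:stt}, the front carries
percolation at every stage. At the end it contains $r_0$ for every $r\in F$. We keep
the states of these faces, and sample the rest of $H$ independently. This is the
required coupling.

Every side of $H$ is a lower side of a rhombus of $H$ and, unless it lies in $\Ga$,
an upper side of another. Hence, for a face having a corner $v_k$ with $v$ inner:
\begin{enumerate}
\item[(i)] it is an output, unless it belongs to $W$ or has the form $r_N$;
\item[(ii)] it is an input, unless it has the form $r_0$.
\end{enumerate}
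Suppose that all corners of $r$ are inner. By (ii), each face at $D_k$ is an input
of a cube $(r',k+1)$ or $(r',k)$ with $D\in r'$. By \eqref{eq:firstlast}, the last
such cube is $(r,k)$. By (i), each face at $U_{k-1}$ is an output of a cube $(r',k)$
or $(r',k-1)$ with $U\in r'$, and the first such cube is $(r,k)$. So, when $(r,k)$ is
flipped, no other face of the front touches either centre. It follows that
\begin{enumerate}
\item[(iii)] if all corners of $r$ are inner, flipping $(r,k)$ does not change which
pairs of vertices, other than $D_k$ and $U_{k-1}$, are connected in the front.
\end{enumerate}

\noindent\emph{Step 2: marks.}
At the start, mark every primal $v_k$ with $v\in\ga$. When a cube $(r,k)$ with
$U_{k-1}$ primal is flipped, the new star joins $U_{k-1}$ to $L_k$, $R_k$ and
$D_{k-1}$. Mark $U_{k-1}$ if
\begin{itemize}
\item $L_k$ or $R_k$ is marked, or
\item $D_{k-1}$ is marked, and $U_{k-1}D_{k-1}$ is the only open edge of the star.
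\end{itemize}
This is the only occasion on which $U_{k-1}$ can become marked. The edge
$U_{k-1}D_{k-1}$ is a diagonal of a translate of $r$, so its probability is at most
$p=p(\eps)<1$. Let $q(\cdot)$ denote the probability of being marked just after this
flip. By \eqref{eq:single},
\begin{equation}\label{eq:linear}
q(U_{k-1})\le q(L_k)+q(R_k)+p\,q(D_{k-1}).
\end{equation}
Put $\mu=p^{1/3}$ and $b=2/[\mu(1-\mu)]$. We claim that, at every stage,
\begin{equation}\label{eq:super}
\PP(v_k\text{ is marked})\le b^{N-k}\mu^{d(v)}\qquad\text{for all }v,k.
\end{equation}
This holds at the start. Since $d(L),d(R)\ge d(U)-1$ and $d(D)\ge d(U)-2$, it is
preserved by each flip: the right side of \eqref{eq:linear} is at most
\[
b^{N-k+1}\mu^{d(U)}\Bigl(\frac{2}{b\mu}+\frac{p}{\mu^2}\Bigr)=b^{N-k+1}\mu^{d(U)}.
\]

Let $E$ be the event that $d(v)\le\la N$ for every $v_k$ that is ever marked. Only
copies of vertices with $d(v)\le\la N+4$ can be marked at all. By \eqref{eq:super},
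\[
\PP(E^{\mathrm c})\le C(\eps)\,|\ga|\,(N+1)(\la N+5)^2\,b^N\mu^{\la N}.
\]
Choose $\la=\la(\eps)$ so large that this is at most $|\ga|e^{-N}$ for all $N\ge1$.

\medskip\noindent\emph{Step 3: confined clusters stay marked.}
Suppose that $E$ occurs and that $C_x$ is confined. By (i), $C_x$ is the cluster of
$x$ in the initial front, and all its vertices are marked. We show by induction that
the cluster of $x$ in the front remains marked, and keeps the same vertices $v_0$
with $v\in\Ga$.

A flip of a cube with no marked vertex does not affect the cluster. If $(r,k)$ has a
marked vertex then, since $E$ occurs, all corners of $r$ are inner. By (iii), the
cluster can only lose $D_k$ or gain $U_{k-1}$, and neither is a vertex of $\Ga$.
Suppose that it gains $U_{k-1}$. If the edge from $U_{k-1}$ to $L_k$ or to $R_k$ is
open, then that neighbour is in the cluster, and so is marked. Otherwise
$U_{k-1}D_{k-1}$ is the only open edge of the star, and $D_{k-1}$ is in the cluster,
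and so is marked. In both cases $U_{k-1}$ becomes marked. This completes the
induction.

The final cluster thus consists of vertices $v_k$ with $d(v)\le\la N$. By (ii), the
faces of the final front at such vertices are exactly the rhombi of $H$ there. Hence
the final cluster is $C'_x$, and the proposition is proved.
\end{proof}

\subsection{Transport of circuits}

\begin{prop}\label{prop:circuit}
Let $T$ satisfy $\BAP(\eps)$. Let $\xi$ be $\de$-transverse to a path $\Ga$ of $T$,
and parallel to no side of $T$. Assume that the primal and dual graphs of
$\sL(\Ga,\xi)$ have the box-crossing property. For every $\rho>0$ there exist
$c,s_0>0$ such that, for $s\ge s_0$ and every subpath $\ga_0$ of $\Ga$ of length at
most $\rho s$,
\[
\PP_G\bigl(\text{some open circuit in }B(\ga_0,s)\text{ surrounds }\ga_0\bigr)\ge c.
\]
Here $c$ and $s_0$ depend only on $\eps$, $\de$, $\rho$ and the box-crossing
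constants of $\sL(\Ga,\xi)$.
\end{prop}

\begin{proof}
Put $N=\lfloor s/(\la+2)\rfloor$ and $t=\de N/15$. Let $\ga$ be obtained by extending
$\ga_0$ by $N$ steps at each end. Draw $\xi$ vertically. Each step of $\Ga$ moves at
least $\de$ horizontally, and a point at vertical distance $h$ from $\Ga$ is at
distance at least $\de h$ from it. Hence $B(\ga_0,14t)$ lies in the simply connected
region $Q=\ga+(-N,N)\xi$.

In $\sL(\Ga,\xi)$, apply Lemma \ref{lem:equiv}(c) to $\ga_0$ at the scales $t$, $3t$
and $7t$, for the dual, primal and dual graph respectively. The three events are
independent. So, with probability at least some $c'>0$, an open circuit $\sigma$
surrounds $\ga_0$, and the cluster of $\sigma$ lies in $Q\setminus\ga_0$.

The $N$ rows of $\sL(\Ga,\xi)$ above $\Ga$ form a wall with all $\xi_k=\xi$, and the
$N$ rows below form a wall with all $\xi_k=-\xi$. Apply Proposition \ref{prop:sweep}
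independently in the two half-planes $H^+$ and $H^-$. This produces a configuration
with law $\PP_G$. With probability at least $c'-2|\ga|e^{-N}$, which exceeds $c'/2$
for large $s$, the circuit $\sigma$ exists and the conclusion of that proposition
holds in both half-planes. Assume this.

Cut $\sigma$ at its visits to $\Ga$. Each piece lies in one of the walls, in a
confined cluster that avoids $\ga_0$. Its endpoints are therefore joined by an open
path of $G$ that lies in the same half-plane, avoids $\ga_0$, and has its vertices in
$B(\ga,\la N)$. These paths form a closed walk in
$B(\ga,\la N+1)\subseteq B(\ga_0,s)$. Since $H^+\setminus\ga_0$ and
$H^-\setminus\ga_0$ are simply connected, the walk is homotopic to $\sigma$ in
$\RR^2\setminus\ga_0$. It thus has non-zero winding number about $\ga_0$, and
contains a circuit that surrounds $\ga_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Layered tilings}\label{sec:layered}

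\begin{prop}\label{prop:layered}
Let $\xi$ be $\de$-transverse to $\Ga$, and perpendicular to none of its steps. The
primal and dual graphs of $\sL=\sL(\Ga,\xi)$ have the box-crossing property, with
constants that depend only on $\de$ and the aspect-ratio.
\end{prop}

The colouring plays no role, so we treat the primal graph. Rotate so that $\xi$ is
horizontal, and orient $\Ga$ upwards. Each step of $\Ga$ then rises by at least
$\de$, and none is vertical. The horizontal line $\La$ through any vertex is a path of
$\sL$, and consecutive such lines are at most $1$ apart. The line $\La$ is also a path
of a tiling by unit squares, namely the layered tiling built from $\La$ and a vertical
vector. The rows of either tiling above $\La$ form a wall for the other, so that
Proposition \ref{prop:sweep} may be used in both directions, with $\la=\la(\de)$.

\subsection{Horizontal crossings}\label{sec:hor}

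Consider a rectangle of width $\rho l$ and height $l$, parallel to the axes. Take
$\La$ within distance $1$ of its centre, and let $\ga_0$ be the shortest subpath of
$\La$ that spans its width. By the RSW theorem, Proposition \ref{prop:circuit} applies
to the tiling $\sL$, the path $\La$ and a vertical vector. Use it with $s=l/4$. By
\eqref{eq:cross}, for large $l$ the rectangle is crossed horizontally with
probability at least $c(\de,\rho)>0$.

\subsection{Vertical crossings}

Take any vertex as the origin, and let $\La$ be the horizontal axis. Let $N$ be large
and $n=\la N$. Write $K$ for the union of the clusters of the primal vertices of
$[-n,n]\subseteq\La$, for percolation on the upper half of $\sL$. Write $K^\square$
for the same set in the square tiling. By the RSW theorem, there are absolute
constants $c_0>0$ and $M\in\mathbb N$ such that
\begin{align}
\PP\bigl(K^\square\text{ has a vertex above height }n\bigr)&\ge3c_0,\label{eq:tall}\\
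\PP\bigl(K^\square\subseteq(-Mn,Mn)^2\bigr)&\ge1-c_0.\label{eq:small}
\end{align}
For the second inequality, use dual circuits in many disjoint annuli. Put
$w=(\la+1)Mn$, and let $S$ be the event that $K\subseteq[-w,w]\times\RR$.

First sweep $Mn$ rows of squares across $\sL$, with $\ga=[-Mn,Mn]$. By Proposition
\ref{prop:sweep} and \eqref{eq:small},
\begin{equation}\label{eq:S}
\PP(S)\ge1-c_0-o(1).
\end{equation}
Here and below, $o(1)$ tends to $0$ as $N\to\infty$, at a rate depending only on
$\de$.

Next sweep the first $N$ rows of $\sL$ across the square tiling, with
$\ga=[-w-N,w+N]$. The top of this wall has height at least $\de N$, and $|v_k-v|\le N$.
So, if $S$ occurs and $K$ lies strictly below height $\de N$, the clusters forming
$K$ are confined. Outside an event of probability $o(1)$, the coupled set $K^\square$
then has height at most $\la N=n$. By \eqref{eq:tall},
\begin{equation}\label{eq:low}
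\PP(S,\text{ and $K$ lies strictly below height }\de N)\le1-3c_0+o(1).
\end{equation}
On subtracting \eqref{eq:low} from \eqref{eq:S}, we find that
$[-w,w]\times[0,\de N]$ is crossed vertically with probability at least $c_0$, for
large $N$.

The origin was an arbitrary vertex, and $w/N$ depends only on $\de$. Hence there is
$\kappa=\kappa(\de)$ such that, for large $s$, every rectangle of width $\kappa s$ and
height $s$, parallel to the axes, is crossed vertically with probability at least
$c_0$. Stack $\lceil6\kappa\rceil$ such rectangles, each overlapping the next in half
its height, and join their vertical crossings by horizontal crossings of the
overlaps. By Section \ref{sec:hor} and the Harris--FKG inequality, a rectangle of
width $\kappa s$ and height $3\kappa s$ is crossed vertically with probability at
least $c(\de)>0$. We have verified Lemma \ref{lem:equiv}(b), and Proposition
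\ref{prop:layered} follows. \qed

\section{Proof of Theorem \ref{thm:main}: Arbitrary tilings}\label{sec:general}

Let $T$ satisfy $\BAP(\eps)$, and let $\de=\frac12\sin(\eps/2)\le\frac12$. By
Propositions \ref{prop:circuit} and \ref{prop:layered}, there is $c=c(\eps)>0$ such
that, for $n\ge n_0(\eps)$ and every $n$-step subpath $\ga$ of a path given by Lemma
\ref{lem:path},
\begin{equation}\label{eq:link}
\PP_G\bigl(\text{some open circuit in }B(\ga,n)\text{ surrounds }\ga\bigr)\ge c.
\end{equation}
It remains to travel along a given rectangle by boundedly many such subpaths.

Choose coordinates in which the rectangle is $[0,\rho l]\times[0,l]$, with $l$ large,
and put $n=\lfloor\de l/4\rfloor$. Take points $z_0,\dots,z_m$ along the segment from
$z_0=(-l,l/2)$ to $z_m=(\rho l+l,l/2)$, with consecutive points at most $\de n/2$
apart and with $m\le C(\eps,\rho)$. We construct vertices $x_0,\dots,x_m$ of $T$ such
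that
\begin{equation}\label{eq:steer}
|x_j-z_j|\le\frac n\de-\frac{\de n}2.
\end{equation}
Let $x_0$ be a vertex nearest to $z_0$. Given $x_{j-1}$, write $z_j-x_{j-1}=tu$ with
$|u|=1$ and $0\le t\le n/\de$. Follow the path of Lemma \ref{lem:path} for this $u$
for $n$ steps from $x_{j-1}$. Call the resulting subpath $\ga_j$, and its endpoint
$x_j$. Then
\[
|x_j-z_j|^2\le t^2-2\de nt+n^2\le\frac{n^2}{\de^2}-n^2
\le\Bigl(\frac n\de-\frac{\de n}2\Bigr)^2,
\]
where the middle inequality holds at $t=0$ and at $t=n/\de$, and hence in between by
convexity. This gives \eqref{eq:steer}.

The set $B(\ga_j,n)$ lies within distance $n/\de+2n\le l/2$ of $z_j$, and therefore
in $\RR\times[0,l]$. By \eqref{eq:link} and the Harris--FKG inequality, with
probability at least $c^m$ every $\ga_j$ is surrounded by an open circuit in this
strip. By Lemma \ref{lem:merge}, a single open circuit in the strip then surrounds the
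connected set $\ga_1\cup\dots\cup\ga_m$. This set contains $x_0$ and $x_m$, which lie
to the left and to the right of the rectangle. By \eqref{eq:cross}, the rectangle is
crossed. Theorem \ref{thm:main} is proved. \qed

\section{Arm exponents}\label{sec:arms}

For the comparison of arm events, we need only the limiting form of Proposition
\ref{prop:sweep}.

\begin{lemma}\label{lem:trace}
In the setting of Proposition \ref{prop:circuit}, partition the primal vertices of
$\Ga$ according to their open connections within one half-plane. This partition has
the same law for $T$ as for $\sL(\Ga,\xi)$.
\end{lemma}

\begin{proof}
Fix finitely many primal vertices of $\Ga$, and let $\ga$ be the subpath of $2N$ steps
centred at one of them. The dual box-crossing property implies that all clusters of
$\sL(\Ga,\xi)$ are a.s.\ finite. The clusters of the chosen vertices are therefore
confined with probability tending to $1$ as $N\to\infty$, while $|\ga|e^{-N}\to0$.
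Apply Proposition \ref{prop:sweep}.
\end{proof}

We use also the separation theorem of Kesten \cite{Kes87}; see
\cite[Sect.\ 4]{Nolin} for an account, and \cite[Thm 3.5]{GM2} for its statement under
the box-crossing property. It allows arms to be prolonged by box-crossings along
prescribed disjoint corridors, at the cost of a constant factor. With spiral
corridors, it takes the following form. Let $\widehat A_k^v(m,n)$ be the event that
$A_k^v(m/2,2n)$ occurs with an arm that crosses each of the annuli of radii $(m/2,m)$
and $(n,2n)$ while winding at least three times around $v$. Then, for graphs satisfying
$\BAP(\eps)$,
\begin{equation}\label{eq:sep}
\PP_G[\widehat A_k^v(m,n)]\ge c(\eps,k)\,\PP_G[A_k^v(m,n)],
\qquad m\ge m_0(\eps,k),\ n\ge2m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:arms}]
In each rhombus draw two disjoint arcs that join midpoints of adjacent sides and avoid
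the open or dual-open diagonal. These arcs form the \emph{interfaces} between primal
and dual clusters. Let $\Ga$ be a path through $v$ having a transverse vector. For
even $k$, let $E_k(\Ga)$ be the event that $k$ disjoint pieces of interface each join a
point of $\Ga$ at distance at most $m$ from $v$ to a point of $\Ga$ at distance at least
$n$. Let $E_1(\Ga)$ be the event that an open path joins two such points.

An interface has an open path on one side and a dual-open path on the other, so
$E_k(\Ga)\subseteq A_k^v(2m,n/2)$. Also $\widehat A_k^v(m,n)\subseteq E_k(\Ga)$. Indeed,
a curve that winds more than once around $v$ must meet $\Ga$. When $k=1$, this applies
to the arm in each of the two end annuli. When $k$ is even, it applies to the $k$
interfaces between consecutive arms, since they cannot cross the spiralling arm. By
two uses of \eqref{eq:sep},
\begin{equation}\label{eq:EA}
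c\,\PP_G[A_k^v(m,n)]\le\PP_G[E_k(\Ga)]\le c^{-1}\PP_G[A_k^v(m,n)],\qquad n\ge8m.
\end{equation}

The event $E_k(\Ga)$ is determined by the partitions of $\Ga$ in the two half-planes.
For if a half-plane cluster meets $\Ga$ in $y_1,\dots,y_j$, in order, then an interface
in that half-plane joins the step after $y_i$ to the step before $y_{i+1}$, with indices
taken modulo $j$. The two partitions are independent.

Choose $\Ga$ and $\xi$ by Lemma \ref{lem:path}. By Lemma \ref{lem:trace}, $E_k(\Ga)$ has
the same probability for $T$ as for $\sL(\Ga,\xi)$. Similarly, with $\La=v+\RR\xi$, the
event $E_k(\La)$ has the same probability for $\sL(\Ga,\xi)$ as for the square tiling.
Applying \eqref{eq:EA} in each of the three tilings, we find that $\PP_G[A_k^v(m,n)]$ is
within a factor $C(\eps,k)$ of the corresponding probability for the square lattice. The
same is true for $G'$, and the theorem follows.
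\end{proof}

\end{document}
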